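# A short proof of the radial stability of decreasing steady states of the gravitational Vlasov–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemou, Méhats and Raphaël proved that compactly supported steady states $F(e,\ell)$ of the gravitational Vlasov–Poisson system that decrease in the particle energy are nonlinearly stable under spherically symmetric perturbations. We give a short, elementary proof. We match the perturbed and steady states monotonically in the radius, at each density level and each angular momentum. The arithmetic–geometric mean inequality bounds the kinetic energy, Newton's theorem bounds the potential energy, and the two bounds combine into a perfect square. No linearization or spectral theory is needed. The proof also shows that the steady state is the unique global minimizer of the energy in its rearrangement class.

## 1. Introduction

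### 1.1. The theorems

The gravitational Vlasov–Poisson system on $\mathbb R^3\times\mathbb R^3$ is
$$
\partial_tf+v\cdot\nabla_xf-\nabla\phi_f\cdot\nabla_vf=0,\qquad 
\phi_f=-\frac1{4\pi|x|}*\rho_f,\qquad \rho_f=\int f\,dv .
$$
Its energy is $H=K-W$, where
$$
K(f)=\frac12\int|v|^2f\,dx\,dv,\qquad W(f)=\frac12\|\nabla\phi_f\|_2^2=-\frac12\int\phi_f\,f\,dx\,dv .
$$
Let $\mathcal E$ be the set of nonnegative, spherically symmetric $f\in L^1\cap L^\infty(\mathbb R^6)$ with $K(f)<\infty$. Such an $f$ is a function of
$$
r=|x|,\qquad w=\frac{x\cdot v}{|x|},\qquad \ell=|x\times v|^2 .
$$
In these variables $|v|^2=w^2+\ell/r^2$ and $dx\,dv=4\pi^2\,dr\,dw\,d\ell$.

**Standing assumption.** The steady state $Q\in\mathcal E$ is nonzero and compactly supported, and
$$
Q=F(e,\ell),\qquad e=\tfrac12|v|^2+\phi(x),\qquad \phi:=\phi_Q .
$$
Here $F\ge0$ is a Borel function that is nonincreasing in $e$ and vanishes for $e\ge e_0$, for some $e_0<0$.

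This includes every steady state considered in [12]. There $F$ is continuous, and is $C^1$ with $\partial_eF<0$ on $\{F>0\}\subset\{e<e_0\}$.

**Theorem 1 (stability).** *For all $A,\varepsilon>0$ there is $\eta>0$ with the following property. If $f_0\in\mathcal E\cap C^1_c$ satisfies*
$$
\|f_0-Q\|_1<\eta,\qquad \|f_0\|_\infty<A,\qquad H(f_0)<H(Q)+\eta,
$$
*then the classical solution with datum $f_0$ satisfies, for all $t\geq 0$,*
$$
\|(1+|v|^2)(f(t)-Q)\|_1<\varepsilon,\qquad \|f(t)\|_\infty<A .
$$

This is the main theorem of Lemou, Méhats and Raphaël [12]. We also prove the other two theorems of [12], in stronger form.

Call a pair $\alpha=(\tau,\ell)\in(0,\infty)^2$ a *layer*, and put $d\alpha=4\pi^2\,d\tau\,d\ell$. Define
$$
\mu_f(\alpha)=\big|\{(r,w):f(r,w,\ell)>\tau\}\big|,\qquad d(f)=\int|\mu_f-\mu_Q|\,d\alpha .
$$
The rearrangement $f^*(\cdot,\ell)$ of [12] is the generalized inverse of $4\pi^2\mu_f(\cdot,\ell)$. So, in the notation of [12], $d(f)=\|f^*-Q^*\|_1$. The condition $d(f)=0$ says that $f$ and $Q$ are equimeasurable at almost every fixed $\ell$.

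**Theorem 2 (minimizing sequences).** *Let $f_j\in\mathcal E$ be bounded in $L^\infty$, with $d(f_j)\to0$ and $\limsup H(f_j)\le H(Q)$. Then $\|(1+|v|^2)(f_j-Q)\|_1\to0$.*

**Theorem 3 (coercivity).** *There is $c>0$, depending only on $Q$, such that every $f\in\mathcal E$ with $d(f)=0$ satisfies*
$$
H(f)-H(Q)\ge c\,\|\nabla\phi_f-\nabla\phi_Q\|_2^2 .
$$
*If moreover $H(f)=H(Q)$, then $f=Q$.*

### 1.2. Previous results

Linear stability goes back to Antonov [1] and to Doremus, Feix and Baumann [4]; see also [8]. Nonlinear stability was first proved for minimizers of energy–Casimir problems, by Wolansky [18], Guo and Rein [6] and others. It was then proved for the King model by Guo and Rein [7] and by Guo and Lin [5].

The general theorem is due to [12], and I know of no other proof that covers all its anisotropic states. That proof has four parts.

1. Rearrangement with respect to the particle energy reduces $H$ to a functional of the potential.
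2. This functional is differentiated twice. That requires a study of singular period integrals as the potential varies.
3. Its Hessian is shown to be coercive. This uses Antonov's inequality, the kernel and range of the linearized transport operator, and the Fredholm alternative.
4. A compactness argument and a continuity argument in time give stability.

For isotropic states $F(e)$, the same authors streamlined this scheme and extended it to nonradial perturbations [13]. Lemou [10] then replaced the compactness argument for minimizing sequences by a quantitative rearrangement inequality. Both proofs still rely on local coercivity of the reduced functional and on continuity in time. Surveys are [15] and [17]. Nonradial perturbations are not considered here.

### 1.3. What is new

We replace parts 1–3 by a single explicit inequality, valid for **every** $f\in\mathcal E$:
$$
\boxed{\;H(f)-H(Q)+\|\phi_f\|_\infty\,d(f)\ \ge\ \frac12\int_\Lambda R\,\phi'(R)\Big(\frac RX-1\Big)^2 .\;}\tag{1}
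$$
Here $\Lambda$ is a set of labels for the mass of $Q$, $R$ is the radius of a label in $Q$, and $X$ is the radius of the same label in $f$. These are defined in Section 2.

For $X=R+\xi$ with $\xi$ small, the integrand is $\xi^2\phi'(R)/R$ to leading order. This is the weight in Antonov's inequality [7, 8], so (1) is a nonlinear counterpart of that inequality.

Because (1) is global, part 4 reduces to a short application of the bathtub principle. The whole proof of Theorems 1 and 2 is in Sections 2–4. Section 5 proves Theorem 3, which is not needed for stability.

To my knowledge, inequality (1) and this proof are new. So are the global forms of Theorems 2 and 3. In [12] both assume that $\|\nabla\phi_f-\nabla\phi_Q\|_2$ is small, and both require regularity and strict monotonicity of $F$.

Several ideas are borrowed.

- Slicing into layers is the multiple water-bag picture used for linear stability in [4].
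- Comparing energies by monotone transport follows McCann [14] and Cordero-Erausquin, Nazaret and Villani [3]. Calvez, Carrillo and Hoffmann [2] used it to show that radial steady states of Keller–Segel models are global minimizers.
- The left side of (1) has the same form as in [13]. The bathtub principle is used to pass from the potential to $f$ in [10, 12, 13].

Apart from measure theory, we use two classical results. One is Newton's theorem on radial potentials, formula (2) below. The other is the Cauchy theory [11, 16], which the statement of Theorem 1 presupposes. Each $f_0\in\mathcal E\cap C_c^1$ launches a unique global classical solution. It stays in $\mathcal E$, conserves $H$, and is constant along a characteristic flow that preserves Lebesgue measure. Since the force is central, this flow also preserves $\ell$.

## 2. Layers and labels

### 2.1. The potential

Let $f\in\mathcal E$ and $M_f(r)=\int_{|x|<r}\rho_f\,dx$. Newton's theorem [9, Theorem 9.7] gives
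$$
-\phi_f(x)=\frac1{4\pi}\int\frac{\rho_f(y)\,dy}{\max(|x|,|y|)}=\int_{|x|}^\infty\frac{M_f(r)}{4\pi r^2}\,dr .\tag{2}
$$
Splitting the velocities at $|v|=a$ gives $M_f(r)\le C\|f\|_\infty r^3a^3+2K(f)/a^2$. Optimizing in $a$ gives the first of the bounds
$$
M_f(r)\le\min\big(\|f\|_1,\ C\|f\|_\infty^{2/5}K(f)^{3/5}r^{6/5}\big),\qquad
\|\phi_f\|_\infty\le C\big(\|f\|_1+\|f\|_\infty^{2/5}\big)K(f)^{1/2}.\tag{3}
$$
The second follows by splitting the last integral in (2) at $r=K(f)^{-1/2}$.

### 2.2. Labels

For a layer $\alpha=(\tau,\ell)$ and $n>0$, define
$$
\sigma(r)=\big|\{w:f(r,w,\ell)>\tau\}\big|,\qquad N(r)=\int_0^r\sigma,\qquad X(n)=\inf\{r:N(r)>n\}\in(0,\infty],
$$
with $\inf\emptyset=\infty$. We usually omit the dependence on $\alpha$ and $f$, and we set $1/\infty=0$. Thus $\sigma$ is the radial density of the layer, and $X(n)$ is the radius that encloses mass $n$ of it.

For almost every layer, $N(\infty)=\mu_f(\alpha)$ is finite, so $N$ is continuous. Hence
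$$
X(n)<r\iff n<N(r).\tag{4}
$$
In particular $X$ is jointly measurable in $(\alpha,n)$. It is finite exactly when $n<\mu_f(\alpha)$, and then $N(X(n))=n$. By (4), $X$ pushes Lebesgue measure on $(0,\mu_f(\alpha))$ forward to $\sigma\,dr$. So for Borel $g\geq0$,
$$
\int_0^{\mu_f(\alpha)}g(n,X(n))\,dn=\int_0^\infty g(N(r),r)\,\sigma(r)\,dr .\tag{5}
$$

Define the label set and the subgraph of $f$ by
$$
\Lambda_f=\{(\alpha,n):0<n<\mu_f(\alpha)\},\qquad G_f=\{(x,v,\tau):0<\tau<f(x,v)\}.
$$
They carry the measures $d\alpha\,dn$ and $dx\,dv\,d\tau$. A point $(x,v,\tau)$ belongs to the layer $\alpha=(\tau,|x\times v|^2)$. By (5) and Fubini's theorem,
$$
\int_{\Lambda_f}g(\alpha,X)=\int_{G_f}g(\alpha,|x|).\tag{6}
$$
In particular $|\Lambda_f|=\|f\|_1$. For $0<r<\infty$ we also get $|\{X<r\}|=M_f(r)$ and $|\{X=r\}|=0$.

Among subsets of $\mathbb R$ of measure $\sigma$, the centred interval minimizes $\int w^2/2\,dw$, and the minimum is $\sigma^3/24$. Therefore
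$$
K(f)\ge\int k_\alpha(f)\,d\alpha,\qquad k_\alpha(f):=\int_0^\infty\Big(\frac{\sigma^3}{24}+\frac{\ell\,\sigma}{2r^2}\Big)dr .\tag{7}
$$
We ignore the null set of layers on which $\mu_f(\alpha)$ or $k_\alpha(f)$ is infinite.

### 2.3. The layers of $Q$

When $f=Q$, we write $\bar\sigma$, $R$, $\Lambda$ for $\sigma$, $X$, $\Lambda_f$. Note that $d(f)=|\Lambda_f\triangle\Lambda|$.

Put
$$
E_\alpha=\phi(0)+\big|\{e>\phi(0):F(e,\ell)>\tau\}\big|\in[\phi(0),e_0].
$$
Since $F$ is nonincreasing in $e$, we have $Q>\tau$ where $e<E_\alpha$, and $Q\le\tau$ where $e>E_\alpha$. So $G_Q=\{e<E_\alpha\}$ up to a null set. The $w$-sections of this set are centred intervals. Hence (7) is an equality for $Q$, and
$$
\bar\sigma(r)^2=8\big(E_\alpha-\psi(r)\big)_+,\qquad \psi(r):=\phi(r)+\frac{\ell}{2r^2}.
$$

By (2), $\psi$ is $C^1$ on $(0,\infty)$, and $r^3\psi'(r)=rM_Q(r)/(4\pi)-\ell$ is nondecreasing. Also $\psi(0+)=\infty$ and $\psi(\infty)=0>E_\alpha$. So if $\mu:=\mu_Q(\alpha)>0$, the set $\{\bar\sigma>0\}$ is an interval $(r_-,r_+)$ with $0<r_-<r_+<\infty$, and $R$ is a $C^1$ bijection from $(0,\mu)$ onto it.

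Put $s(n)=\bar\sigma(R(n))$ for $0<n<\mu$. Since $\bar\sigma\bar\sigma'=-4\psi'$ on $(r_-,r_+)$,
$$
R'=\frac1s,\qquad (s^3)'=-12\,\psi'(R),\qquad s(0+)=s(\mu-)=0 .\tag{8}
$$

## 3. Proof of the energy inequality

Fix $f\in\mathcal E$ and put $b=R/X$ on $\Lambda$.

**Lemma 4.** *We have*
$$
K(f)\ge\frac12\int_\Lambda R\,\phi'(R)\,b^2,
$$
*with equality when $f=Q$.*

*Proof.* Fix a layer with $\mu=\mu_Q(\alpha)>0$. Let $p=Rs$ on $(0,\mu)$ and $p=0$ elsewhere. By (8), $p$ is continuous, and on $(0,\mu)$ its cube has the bounded derivative
$$
(p^3)'=3p^2-12R^3\psi'(R).
$$
Put $y(r)=p(N(r))/r$. By (5),
$$
\int_0^\mu\frac{dn}{X^2}\le\int_0^\infty\frac{\sigma}{r^2}\,dr<\infty,\qquad 
\int_0^\mu\frac{p^2}{X^2}\,dn=\int_0^\infty y^2\sigma\,dr .\tag{9}
$$
By (4), $X(n)^{-2}=\int_0^\infty 2r^{-3}\,\mathbf 1_{n<N(r)}\,dr$. The first bound in (9) justifies Fubini's theorem, which gives
$$
\int_0^\mu\frac{(p^3)'}{X^2}\,dn=\int_0^\infty\frac{2\,p(N(r))^3}{r^3}\,dr=2\int_0^\infty y^3\,dr .
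$$
Combining these formulas,
$$
12\int_0^\mu\frac{R^3\psi'(R)}{X^2}\,dn=\int_0^\infty(3y^2\sigma-2y^3)\,dr\le\int_0^\infty\sigma^3\,dr .
$$
The last step is the arithmetic–geometric mean inequality $3y^2\sigma\le y^3+y^3+\sigma^3$.

Now $R^3\psi'(R)=R^3\phi'(R)-\ell$. Divide by $24$ and add $\ell/2$ times the first inequality in (9). This gives
$$
\frac12\int_0^\mu\frac{R^3\phi'(R)}{X^2}\,dn\le k_\alpha(f).
$$
Integrate in $\alpha$ and use (7). When $f=Q$ we have $y=\sigma$, and every step is an equality. ∎

**Lemma 5.** *We have*
$$
W(f)\le\int_\Lambda R\,\phi'(R)\,b+\|\phi_f\|_\infty\,d(f),
$$
*with equality when $f=Q$.*

*Proof.* Write $z,\tilde z$ for labels. By (2) and (6),
$$
W(f)=\frac1{8\pi}\iint_{\Lambda_f\times\Lambda_f}\frac{dz\,d\tilde z}{\max(X(z),X(\tilde z))}.
$$
For fixed $z$, the integral in $\tilde z$ is at most $4\pi\|\phi_f\|_\infty$. So the pairs with at least one member outside $\Lambda$ contribute at most $\|\phi_f\|_\infty|\Lambda_f\setminus\Lambda|\le\|\phi_f\|_\infty d(f)$.

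The other pairs lie in $\Lambda\times\Lambda$, where the set $\{R(z)=R(\tilde z)\}$ is null. By symmetry, they contribute at most
$$
\frac1{4\pi}\iint_{\Lambda\times\Lambda}\frac{\mathbf 1_{R(\tilde z)<R(z)}}{\max(X(z),X(\tilde z))}\,dz\,d\tilde z
\ \le\ \frac1{4\pi}\int_\Lambda\frac{M_Q(R(z))}{X(z)}\,dz=\int_\Lambda R\,\phi'(R)\,b .
$$
Here we bounded the maximum below by $X(z)$ and used $M_Q(r)=4\pi r^2\phi'(r)$. When $f=Q$ we have $X=R$, and every step is an equality. ∎

**Proof of (1).** For $f=Q$ we have $b=1$, so the two equality cases give
$$
H(Q)=-\frac12\int_\Lambda R\,\phi'(R).\tag{10}
$$
For general $f$, the two lemmas then give
$$
H(f)-H(Q)+\|\phi_f\|_\infty d(f)\ge\int_\Lambda R\,\phi'(R)\Big(\frac{b^2}2-b+\frac12\Big)=\frac12\int_\Lambda R\,\phi'(R)\,(b-1)^2 .\qquad∎
$$

*Remark.* Inequality (1) is sharp. For $f(x,v)=Q(\lambda x,v/\lambda)$ with $\lambda>0$, we have $d(f)=0$ and $b=\lambda$, and both sides equal $(\lambda-1)^2K(Q)$.

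## 4. Proof of stability

### Proof of Theorem 2

**Step 1: the potentials converge.** Since $|\Lambda_{f_j}\triangle\Lambda|\to0$, we have $\|f_j\|_1\to\|Q\|_1$. By (3),
$$
W(f_j)\le\tfrac12\|f_j\|_1\|\phi_{f_j}\|_\infty\le CK(f_j)^{1/2}.
$$
As $H(f_j)$ is bounded above, $K(f_j)$ and $\|\phi_{f_j}\|_\infty$ are bounded. Let $X_j$ be the function $X$ associated with $f_j$. Then (1) gives
$$
\int_\Lambda R\,\phi'(R)\,(R/X_j-1)^2\to0 .
$$

The set $\Lambda$ has finite measure. The weight $R\phi'(R)=M_Q(R)/(4\pi R)$ is positive almost everywhere on it, because $M_Q$ is the continuous distribution function of $R$. Hence $R/X_j\to1$ in measure on $\Lambda$. Since $\{R=r\}$ is null and $|\Lambda_{f_j}\setminus\Lambda|\to0$, it follows that
$$
M_{f_j}(r)=|\{X_j<r\}|\to|\{R<r\}|=M_Q(r)\qquad\text{for every }r>0 .
$$
By (3), $M_{f_j}(r)/r^2\le C\min(r^{-2},r^{-4/5})$. So (2) and dominated convergence give $\|\phi_{f_j}-\phi\|_\infty\to0$.

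By the symmetry of the Newtonian kernel,
$$
W(f_j)-W(Q)=-\frac12\int(\phi_{f_j}-\phi)(f_j+Q)\to0,\qquad \int\phi\,(f_j-Q)=\int(\phi_{f_j}-\phi)\,Q\to0 .
$$
Together with $\limsup H(f_j)\le H(Q)$, this yields
$$
\limsup\int|v|^2(f_j-Q)\le0,\qquad \limsup\int e\,(f_j-Q)\le0 .\tag{11}
$$

**Step 2: the bathtub principle.** Almost everywhere, $e-E_\alpha$ is negative on $G_Q$ and positive off $G_Q$. Therefore
$$
\int_{G_{f_j}\triangle G_Q}|e-E_\alpha|
=\int_{G_{f_j}}(e-E_\alpha)-\int_{G_Q}(e-E_\alpha)
=\int e\,(f_j-Q)-\int E_\alpha(\mu_{f_j}-\mu_Q)\,d\alpha .
$$
The last term is at most $|\phi(0)|\,d(f_j)$ in absolute value. By (11), the left side tends to $0$.

The fixed weight $|e-E_\alpha|$ is positive almost everywhere on $G_Q$, which has finite measure. Hence
$$
\int(Q-f_j)_+=|G_Q\setminus G_{f_j}|\to0 .
$$
Finally,
$$
\int(1+|v|^2)|f_j-Q|=\int(1+|v|^2)(f_j-Q)+2\int(1+|v|^2)(Q-f_j)_+ .
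$$
The first term on the right has nonpositive upper limit, by (11) and the convergence of the masses. The second tends to $0$ because $Q$ has compact support. ∎

### Proof of Theorem 1

The norm $\|f(t)\|_\infty$ is conserved. For any Borel set $B$ of layers,
$$
\int_B\mu_{f(t)}\,d\alpha=\big|\{(x,v,\tau)\in G_{f(t)}:(\tau,\ell)\in B\}\big|.
$$
This does not depend on $t$, because the characteristic flow preserves measure and $\ell$. So $\mu_{f(t)}=\mu_{f_0}$ almost everywhere, and
$$
d(f(t))=d(f_0)\le|G_{f_0}\triangle G_Q|=\|f_0-Q\|_1 .
$$

Suppose the theorem fails for some $A$ and $\varepsilon$. For each $\eta=1/j$, let $f_j$ be the value of an offending solution at a time when the conclusion fails. Then
$$
\|f_j\|_\infty<A,\qquad d(f_j)<1/j,\qquad H(f_j)<H(Q)+1/j,
$$
while $\|(1+|v|^2)(f_j-Q)\|_1\ge\varepsilon$. This contradicts Theorem 2. ∎

## 5. Proof of Theorem 3

The equality case is Theorem 2 applied to a constant sequence. For the inequality, let $d(f)=0$, so that $\Lambda_f=\Lambda$ up to a null set. The weight in (1) degenerates at the inner edge of $Q$, so we first redo Lemma 4 to get a different remainder.

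**Step 1: a second lower bound.** On $\Lambda$, put
$$
\omega=\frac{s^2}8+\frac{\ell}{2R^2}=E_\alpha-\phi(R).
$$
We claim that
$$
H(f)-H(Q)\ge\frac1{12}\int_\Lambda\omega\,\frac{(b-1)^2}{1+b}.\tag{12}
$$

Fix a layer with $\mu=\mu_Q(\alpha)=\mu_f(\alpha)>0$. Where $0<N(r)<\mu$, put $S(r)=s(N(r))$ and $\beta(r)=R(N(r))/r$. Elsewhere put $S=\beta=0$. By (8),
$$
(s^3R)'=s^2-12R\psi'(R),\qquad (s^3R^2)'=R\,\big(2s^2-12R\psi'(R)\big).
$$
Integrate the first identity over $(0,\mu)$. Integrate the second against $1/X=\int_0^\infty r^{-2}\mathbf 1_{n<N(r)}\,dr$, using Fubini's theorem as in Lemma 4. With (5), we obtain
$$
12\int_0^\mu R\psi'(R)\,dn=\int_0^\infty S^2\sigma\,dr,\qquad
12\int_0^\mu R\psi'(R)\,b\,dn=\int_0^\infty(2S^2\beta\sigma-S^3\beta^2)\,dr .
$$
Consequently
$$
\int_0^\infty\sigma^3dr-24\int_0^\mu R\psi'(R)\big(b-\tfrac12\big)dn=\int_0^\infty\Big[\sigma(\sigma-S)^2+2S(\sigma-S\beta)^2\Big]dr .\tag{13}
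$$

The bracket is at least
$$
\frac{\sigma S^2(\beta-1)^2}{4(1+\beta)} .
$$
Indeed, if $|\sigma-S|\ge S|\beta-1|/2$, the first term suffices. Otherwise $|\sigma-S\beta|\ge S|\beta-1|/2$ and $\sigma\le2S(1+\beta)$, and the second term suffices.

Insert this bound in (13) and return to the variable $n$ by (5). Use $R\psi'(R)=R\phi'(R)-\ell/R^2$ and $\int\sigma r^{-2}dr=\int_0^\mu b^2R^{-2}dn$. The result is
$$
k_\alpha(f)\ge\int_0^\mu\Big[R\phi'(R)\big(b-\tfrac12\big)+\frac{\ell}{2R^2}(b-1)^2+\frac{s^2}{96}\,\frac{(b-1)^2}{1+b}\Big]dn .
$$
Integrating in $\alpha$ and using (7), Lemma 5 and (10) proves (12).

**Step 2: a sublevel estimate.** Let $Q$ be supported in $\{|x|\le L,\ |v|\le L\}$. Almost everywhere on $G_Q$ we have $E_\alpha-\phi(x)\ge|v|^2/2$. So for $a\ge0$ and $t>0$, formula (6) gives
$$
\big|\{z\in\Lambda:\omega\,|R-a|<t\}\big|
\le\int Q\,\mathbf 1_{\{|v|^2\,||x|-a|<2t\}}\,dx\,dv
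\le\|Q\|_\infty\int_{|v|\le L}\frac{16\pi L^2\,t}{|v|^2}\,dv=Ct .
$$

For $r>0$ put $g_r=\omega\min(|R-r|,R)$. Taking $a=r$ and $a=0$ shows that $|\{g_r<t\}|\le C_1t$, where $C_1$ depends only on $Q$. For a measurable $B\subset\Lambda$, it follows that $g_r\ge|B|/(2C_1)$ on at least half of $B$. Thus
$$
|B|^2\le4C_1\int_Bg_r .\tag{14}
$$

**Step 3: conclusion.** Let $B_r=\{z\in\Lambda:\min(R,X)<r\le\max(R,X)\}$. This is the symmetric difference of $\{X<r\}$ and $\{R<r\}$, up to a null set. So $|M_f(r)-M_Q(r)|\le|B_r|$. On $B_r$ we have $|R-r|\le|R-X|$. By (2), (14) and Fubini's theorem,
$$
\begin{aligned}
4\pi\|\nabla\phi_f-\nabla\phi\|_2^2=\int_0^\infty\frac{(M_f-M_Q)^2}{r^2}\,dr
&\le4C_1\int_\Lambda\omega\,\min(|R-X|,R)\,\Big|\frac1X-\frac1R\Big|\\
&=4C_1\int_\Lambda\omega\,\min\Big(\frac{|b-1|}{b},1\Big)\,|b-1| .
\end{aligned}
$$
The last minimum is at most $3|b-1|/(1+b)$: use its first entry if $b\ge\frac12$, and its second if $b<\frac12$. By (12), the right side is therefore at most $144\,C_1\,(H(f)-H(Q))$. ∎
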